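\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\DeclareMathOperator*{\slim}{s-lim}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}_1(\mathcal{H})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Ow}{\Omega^-_{\mathrm{w}}}

\begin{document}

\title[Optimal constants for Lindblad scattering]{Optimal constants in the scattering theory for Lindblad master equations}
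\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quantum particle whose interaction with a target is described by a Lindbladian. The jump operator is bounded and Kato smooth relative to the free Hamiltonian, with constant $\rc_0$. Falconi, Faupin, Fr\"ohlich and Schubnel proved that the incoming and outgoing wave operators exist for $\rc_0<2$ and are complete for $\rc_0<2-\sqrt2$. We find the exact range of each of these three statements. The incoming wave operator exists for every $\rc_0$. The outgoing one may fail to exist at $\rc_0=2$. Completeness holds for $\rc_0<2\sqrt2-2$ and may fail at $\rc_0=2\sqrt2-2$. Counterexamples exist for every free Hamiltonian with absolutely continuous spectrum; for the Laplacian, the jump operator can be taken self-adjoint. For arbitrary $\rc_0$, we give necessary and sufficient conditions for existence and for invertibility of the wave operators.
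\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

A particle colliding with a dynamical target becomes entangled with it. In the Markovian approximation, the state of the particle alone then obeys a Lindblad master equation. Scattering theory asks whether its solutions move freely at large times, and whether they correspond bijectively to their free asymptotics. Falconi, Faupin, Fr\"ohlich and Schubnel \cite{FFFS} answered both questions affirmatively for interactions that are small in the sense of Kato smoothness.

The purpose of this paper is to determine exactly how small the interaction has to be, and what replaces smallness at larger coupling. In this section we fix the setting, state the results and relate them to earlier work.

\subsection{Lindblad operators and wave operators}

Let $\cH$ be a complex separable Hilbert space, with scalar product antilinear in the first argument. We denote by $\cJ$ the space of trace-class operators, by $\|\cdot\|_1$ its norm, and we set $P_u:=|u\rangle\langle u|$ for $u\in\cH$. Given a self-adjoint operator $H_0$ and a bounded operator $C$ on $\cH$, let
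\begin{equation*}
\cL_0:=[H_0,\cdot\,],\qquad \cL:=\cL_0-\frac i2\{C^*C,\cdot\,\}+iC\cdot C^* .
\end{equation*}
As a bounded perturbation of $\cL_0$, the operator $\cL$ generates a strongly continuous group $\{e^{-it\cL}\}_{t\in\R}$ on $\cJ$. For $t\ge0$, the map $e^{-it\cL}$ is completely positive and preserves the trace \cite{Daviesbook}. We write $\cL=\cL_1+i\cK$, where
\begin{equation*}
H:=H_0-\frac i2C^*C,\qquad e^{-it\cL_1}\rho=e^{-itH}\rho\, e^{itH^*},\qquad \cK\rho:=C\rho C^* .
\end{equation*}

The incoming and outgoing wave operators are
\begin{equation*}
\Omega^+\equiv\Omega^+(\cL,\cL_0):=\slim_{t\to+\infty}e^{-it\cL}e^{it\cL_0},\qquad
\Omega^-\equiv\Omega^-(\cL_0,\cL):=\slim_{t\to+\infty}e^{it\cL_0}e^{-it\cL}.
\end{equation*}
Whenever they exist on $\cJ$, they satisfy
\begin{equation}\label{eq:inter}
e^{-it\cL}\Omega^+=\Omega^+e^{-it\cL_0},\qquad \Omega^-e^{-it\cL}=e^{-it\cL_0}\Omega^-,\qquad t\in\R .
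\end{equation}

We use the notion of completeness of \cite{FFFS}. Suppose that $H_0$ has no eigenvalues. Then $\cL_0$ has none either, since an eigenvector $\rho$ would give a non-zero compact operator $\rho^*\rho$ commuting with $H_0$. Let $\cD_{\rm pp}$ be the closed span of the eigenvectors of $\cL$, and let $\cD$ be a closed complement of $\cD_{\rm pp}$. The wave operators are \emph{complete} if $\Ran\Omega^+=\cD$, and $\Omega^-$ exists on $\cD$ and maps it onto $\cJ$. By \eqref{eq:inter}, this holds with $\cD=\cJ$ if both wave operators are invertible on $\cJ$.

\subsection{Statement of the main results}

We work with two hypotheses.

\begin{assumption}\label{A}
For all $u$ in a dense subset of $\cH$, $\int_0^\infty\|Ce^{itH_0}u\|^2dt<\infty$.
\end{assumption}

\begin{assumption}\label{K}
There is a constant $\rc_0>0$ such that
\begin{equation}\label{eq:Kato}
\int_\R\|Ce^{-itH_0}u\|^2dt\le \rc_0^2\|u\|^2,\qquad u\in\cH .
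\end{equation}
\end{assumption}

Assumption \ref{K} is Kato's smoothness condition \cite{Kato}. We denote the best constant in \eqref{eq:Kato} by $\rc(C)$. Assumption \ref{A} follows from Assumption \ref{K}. Since $\|Cv\|^2\le\|v\|\|C^*Cv\|$, it also follows from the other hypothesis used in \cite{FFFS}, the integrability of $\|C^*Ce^{-itH_0}u\|$ for a dense set of $u$. Set
\begin{equation*}
\kappa(c):=\frac{4-c^2}{4+c^2},\qquad \kappa:=\kappa(\rc_0),\qquad \rc_*:=2\sqrt2-2 .
\end{equation*}
The function $\kappa(\cdot)$ is decreasing, $\kappa(\rc_*)=1/\sqrt2$ and $\kappa(2)=0$.

\begin{theorem}\label{thm:main}
If Assumption \ref{A} holds, then $\Omega^+$ exists on $\cJ$ and is injective. If Assumption \ref{K} holds, then in addition:
\begin{enumerate}
\item For $\rc_0<2$, $\Omega^-$ exists on $\cJ$, and
\begin{equation}\label{eq:b1}
\int_0^\infty\|C(e^{-it\cL}\rho)C^*\|_1dt\le(\kappa^{-2}-1)\|\rho\|_1,\qquad\rho\in\cJ .
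\end{equation}
\item For $\rc_0\le2\sqrt2-2$, $\Omega^-$ is injective.
\item For $\rc_0<2\sqrt2-2$, both wave operators are invertible on $\cJ$, the generators $\cL$ and $\cL_0$ are similar, and
\begin{equation}\label{eq:b2}
\|(\Omega^\pm)^{-1}\|\le(2\kappa^2-1)^{-1}.
\end{equation}
\end{enumerate}
\end{theorem}

The existence statement in (1) is due to \cite{FFFS}. The next theorem shows that the thresholds in (1) and (3) and both bounds are optimal, whatever the free dynamics. (If $H_0$ has no absolutely continuous spectrum, \eqref{eq:Kato} forces $C=0$.)

\begin{theorem}\label{thm:sharp}
Let $H_0$ be any self-adjoint operator with no eigenvalues and with a non-trivial absolutely continuous subspace.
\begin{enumerate}
\item There is a trace-class $C$ with $\rc(C)=2$ such that $\Omega^-$ exists neither on $\cJ$ nor on any complement of $\cD_{\rm pp}$.
\item There is a trace-class $C$ with $\rc(C)=2\sqrt2-2$ such that $\cD_{\rm pp}=\{0\}$, neither $\Omega^+$ nor $\Omega^-$ is onto, and $\cL$ is not similar to $\cL_0$. In particular, the wave operators are not complete.
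\item For each $\rc_0<2$ there is a trace-class $C$ satisfying \eqref{eq:Kato} for which the constant in \eqref{eq:b1} is the best one. For each $\rc_0<2\sqrt2-2$ there is one for which \eqref{eq:b2} is an equality.
\end{enumerate}
For $H_0=-\Delta$ on $L^2(\R^3)$, these statements also hold with ``bounded self-adjoint'' in place of ``trace-class''.
\end{theorem}

Beyond the thresholds, the value of $\rc_0$ thus no longer decides the matter. To state what does, we define, for $\rho\ge0$,
\begin{equation}\label{eq:pn}
B_n^\pm(\bt):=Ce^{\mp it_nH}\cdots Ce^{\mp it_1H},\qquad
p_n^\pm(\rho):=\int_{\R_+^n}\tr\big(B_n^\pm(\bt)\rho B_n^\pm(\bt)^*\big)d\bt ,
\end{equation}
and $p_0^\pm(\rho):=\tr\rho$. We will see that $p_n^+(\rho)$ decreases with $n$. We call its limit $p_\infty(\rho)$.

\begin{theorem}\label{thm:crit}
Suppose that Assumption \ref{K} holds, with an arbitrary constant $\rc_0$.
\begin{enumerate}
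\item For every $\rho\in\cJ$, $e^{it\cL_0}e^{-it\cL}\rho$ has a limit $\Ow\rho\in\cJ$ in the weak operator topology, as $t\to+\infty$. If $\rho\ge0$, then $\tr\Ow\rho=\tr\rho-p_\infty(\rho)$, and the convergence holds in trace norm if and only if $p_\infty(\rho)=0$.
\item The following statements are equivalent:
\begin{enumerate}
\item $\Omega^+$ is onto;
\item $\Omega^-$ exists on $\cJ$ and is bijective;
\item $\cL$ is similar to $\cL_0$;
\item $M:=\sup_{t\ge0}\|e^{it\cL}\|<\infty$.
\end{enumerate}
If they hold, then $\|(\Omega^+)^{-1}\|=\|(\Omega^-)^{-1}\|=M$.
\end{enumerate}
\end{theorem}

\begin{remark}
\
\begin{enumerate}
\item Theorems \ref{thm:main} and \ref{thm:crit} extend to several jump operators $C_j$ with $\sum_jC_j^*C_j$ bounded. One uses $C=(\sum_jC_j^*C_j)^{1/2}$ in the assumptions, sets $\cK=\sum_jC_j\cdot C_j^*$, and sums over the labels of the $n$ jumps in \eqref{eq:pn}. The proofs are the same.
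\item The threshold in Theorem \ref{thm:main}(2) is optimal too, even for targets occupying a compact region; see Proposition \ref{prop:compact}.
\item We do not claim that the thresholds are optimal within narrower classes of jump operators, such as multiplication operators.
\end{enumerate}
\end{remark}

\subsection{Physical interpretation}

The following picture is not used in the proofs, but explains the constants. For a density matrix $\rho$, the number $p_n^+(\rho)$ is the probability of at least $n$ quantum jumps. So a state is asymptotically free exactly when it almost surely jumps finitely often. For $\rc_0\le2$, the supremum of the probability of a jump, over all models and states, turns out to be $1-\kappa^2$. It equals $1$ at $\rc_0=2$, so that each jump can prepare the next one almost with certainty. It equals $1/2$ at $\rc_0=\rc_*$. A target that exchanges two states with probability $1/2$ erases the difference between them, and the scattering process cannot be inverted.

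\subsection{Comparison with the literature and organization of the paper}

The subject goes back to Davies \cite{Davies1,Davies2}. The closest result to ours is \cite[Theorem 1.5]{FFFS}. Under Assumption \ref{K}, it gives existence of $\Omega^\pm$ for $\rc_0<2$ and completeness for $\rc_0<2-\sqrt2\approx0.586$, to be compared with $\rc_*\approx0.828$. Faupin and Fr\"ohlich \cite{FF} later related completeness for the pair $(H,H_0)$ to the absence of spectral singularities, under compactness and spectral hypotheses; see also \cite{FN,Faupin}. In that setting they obtained Davies' modified outgoing wave operator for $\cL$ without a smallness condition. These works do not treat the invertibility of $\Omega^\pm$. We know of no earlier improvement of the constant $2-\sqrt2$, and of no earlier result on the optimality of the constants for $\cL$.

Several ideas below are borrowed. The monotone quantity in Section \ref{sec:minus} comes from \cite[Theorem 4]{Davies2} and is also used in \cite{FFFS}. That completeness holds once the probability of a jump is bounded by a number less than $1/2$ is shown in \cite{FFFS}. Our gain in the range of $\rc_0$ comes from the exact bound on this probability, Theorem \ref{thm:lower}. Proposition \ref{prop:range} is the analogue for $\cL$ of a Hilbert space result of \cite{FF}. The condition $p_\infty=0$ resembles the non-explosion criterion for minimal quantum dynamical semigroups \cite{CF}.

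Section \ref{sec:H} concerns the operator $H$. Theorems \ref{thm:main} and \ref{thm:crit} are proven in Section \ref{sec:L}. Theorem \ref{thm:sharp} is proven in Section \ref{sec:sharp}, except for its last assertion, which is established in Section \ref{sec:ex} along with other results on the Laplacian.

\section{Scattering theory for the dissipative operator $H$}\label{sec:H}

\subsection{Basic facts}

Differentiating the squared norm for $u\in\cD(H_0)$ and using density, we have, for all $u\in\cH$ and $t\ge0$,
\begin{equation}\label{eq:en}
\|e^{\mp itH}u\|^2=\|u\|^2\mp\int_0^t\|Ce^{\mp isH}u\|^2ds .
\end{equation}
The same computation for $e^{itH^*}$ gives
\begin{equation}\label{eq:en*}
\int_0^\infty\|Ce^{isH^*}u\|^2ds\le\|u\|^2 .
\end{equation}
The next proposition is essentially contained in \cite{FFFS}.

\begin{proposition}\label{prop:W}
Suppose that Assumption \ref{K} holds. Then $W:=\slim_{t\to+\infty}e^{itH_0}e^{-itH}$ exists, $We^{-itH}=e^{-itH_0}W$, and, for all $u,v\in\cH$,
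\begin{align}
\|u\|^2-\|Wu\|^2&=\int_0^\infty\|Ce^{-isH}u\|^2ds,\label{eq:W1}\\
\langle v,u-Wu\rangle&=\frac12\int_0^\infty\langle Ce^{-isH_0}v,Ce^{-isH}u\rangle ds .\label{eq:W2}
\end{align}
Moreover, $W_t:=e^{itH_0}We^{-itH_0}$ and $W_t^*$ tend strongly to the identity as $t\to+\infty$.
\end{proposition}

\begin{proof}
We have $e^{itH_0}e^{-itH}u=u-\frac12\int_0^te^{isH_0}C^*Ce^{-isH}u\,ds$. By duality and \eqref{eq:Kato}, the integral over $[t_1,t_2]$ has norm at most $\rc_0(\int_{t_1}^{t_2}\|Ce^{-isH}u\|^2ds)^{1/2}$. Together with \eqref{eq:en}, this gives the existence of $W$, the intertwining relation, \eqref{eq:W1} and \eqref{eq:W2}. These two identities yield
\[
\|(1-W_t^*)v\|\le\frac12\Big(\int_t^\infty\|Ce^{-isH_0}v\|^2ds\Big)^{1/2}\to0 .
\]
The contractions $W_t$ therefore tend weakly, and hence strongly, to the identity.
\end{proof}

\subsection{The optimal lower bound}

\begin{theorem}\label{thm:lower}
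Suppose that Assumption \ref{K} holds with $\rc_0\le2$. Then, for all $u\ne0$ and $t\ge0$,
\[
\|e^{-itH}u\|\ge\|Wu\|>\kappa\|u\| .
\]
\end{theorem}

\begin{proof}
The first inequality follows from \eqref{eq:en} and \eqref{eq:W1}. Let $\|u\|=1$, $x:=\|Wu\|$ and $\alpha:=1+\rc_0^2/4$. Consider $f(t):=Ce^{-itH_0}u$ and $g(t):=Ce^{-itH}u$ as elements of $L^2(\R_+;\cH)$. By \eqref{eq:Kato}, \eqref{eq:W1} and \eqref{eq:W2},
\[
\|f\|^2\le4(\alpha-1),\qquad\|g\|^2=1-x^2,\qquad\operatorname{Re}\langle f,g\rangle\ge2(1-x).
\]
Consequently,
\[
\|f-\alpha g\|^2\le4(\alpha-1)-4\alpha(1-x)+\alpha^2(1-x^2)=\alpha^2-(2-\alpha x)^2 .
\]
If $f\ne\alpha g$, this gives $x>2/\alpha-1=\kappa$. If $f=\alpha g$, Duhamel's formula
\begin{equation}\label{eq:volterra}
g(t)=f(t)-\frac12\int_0^tCe^{-i(t-s)H_0}C^*g(s)ds
\end{equation}
gives $(\alpha-1)\|g(t)\|\le\frac12\|C\|^2\int_0^t\|g(s)\|ds$. Then $g=0$ by Gronwall's lemma, and $x=1>\kappa$.
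\end{proof}

\section{Scattering theory for the Lindblad operator}\label{sec:L}

\subsection{Expansion in the number of jumps}

For $\bt\in\R_+^n$, let $|\bt|:=t_1+\dots+t_n$. For $t\ge0$, the norm convergent Dyson--Phillips series \cite{Phillips} reads
\begin{equation}\label{eq:dyson}
e^{\mp it\cL}=\sum_{n\ge0}(\pm1)^n\cS_n^\pm(t),\qquad
\cS_n^\pm(t)\rho=\int_{|\bt|\le t}e^{\mp i(t-|\bt|)\cL_1}\big(B_n^\pm(\bt)\rho B_n^\pm(\bt)^*\big)d\bt ,
\end{equation}
with $\cS_0^\pm(t)=e^{\mp it\cL_1}$. Each map $\cS_n^\pm(t)$ preserves positivity. For $\rho\ge0$, Tonelli's theorem gives
\begin{equation}\label{eq:sum+}
\int_0^\infty\tr\big(\cK e^{-it\cL}\rho\big)dt=\sum_{n\ge1}p_n^+(\rho).
\end{equation}
Let $p_n^-(\rho,t)$ be the integral in \eqref{eq:pn} restricted to $|\bt|\le t$, with $p_0^-(\rho,t):=\tr\rho$. By \eqref{eq:en}, $\tr\cS_n^-(t)\rho=p_n^-(\rho,t)+p_{n+1}^-(\rho,t)$. Hence
\begin{equation}\label{eq:sum-}
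\sum_{n\ge0}\tr\cS_n^-(t)\rho\ \nearrow\ \tr\rho+2\sum_{n\ge1}p_n^-(\rho),\qquad t\to+\infty .
\end{equation}

A general $\rho\in\cJ$ has a singular value decomposition $\sum_ks_k|u_k\rangle\langle v_k|$. We set $\rho^\sharp:=\frac12\sum_ks_k(P_{u_k}+P_{v_k})$. Then $\rho^\sharp\ge0$ and, for every bounded $B$,
\begin{equation}\label{eq:sharp}
\tr\rho^\sharp=\|\rho\|_1,\qquad\|B\rho B^*\|_1\le\tr(B\rho^\sharp B^*).
\end{equation}
In particular, \eqref{eq:dyson} gives $\|e^{-it\cL}\rho\|_1\le\tr e^{-it\cL}\rho^\sharp=\|\rho\|_1$ for $t\ge0$. So the wave operators are contractions when they exist.

\begin{lemma}\label{lm:m}
Suppose that, for some $m\in(0,1]$,
\begin{equation}\label{eq:m}
\|e^{-itH}u\|\ge m\|u\|,\qquad u\in\cH,\ t\ge0 .
\end{equation}
Then $p_\infty(\rho)=0$ for all $\rho\ge0$, and
\begin{equation}\label{eq:L1}
\int_0^\infty\|\cK e^{-it\cL}\rho\|_1dt\le(m^{-2}-1)\|\rho\|_1,\qquad\rho\in\cJ .
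\end{equation}
If $2m^2>1$, then $\|e^{it\cL}\|\le(2m^2-1)^{-1}$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $a_+:=1-m^2$ and $a_-:=m^{-2}-1$. By \eqref{eq:en} and \eqref{eq:m}, $\int_0^\infty\|Ce^{\mp itH}u\|^2dt\le a_\pm\|u\|^2$. Integrating successively over $t_n,\dots,t_1$, we get $p_n^\pm(\rho)\le a_\pm^n\tr\rho$ for $\rho\ge0$. Now apply \eqref{eq:sharp} to each term of \eqref{eq:dyson}. By \eqref{eq:sum+}, the left side of \eqref{eq:L1} is at most $a_+(1-a_+)^{-1}\|\rho\|_1$. If $a_-<1$, then \eqref{eq:sum-} gives $\|e^{it\cL}\rho\|_1\le(1+a_-)(1-a_-)^{-1}\|\rho\|_1$. These are the stated bounds.
\end{proof}

\subsection{Existence of $\Omega^+(\cL,\cL_0)$}

Instead of estimating the jump term by Cook's method, we use that its contribution is positive, with a known trace.

\begin{theorem}\label{thm:plus}
Suppose that Assumption \ref{A} holds. Then $\Omega^+$ exists on $\cJ$ and is injective.
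\end{theorem}

\begin{proof}
Let $u$ be a unit vector for which the integral in Assumption \ref{A} is finite. Set $u_t:=e^{itH_0}u$ and $\eta(t):=(\int_t^\infty\|Cu_r\|^2dr)^{1/2}$. For $s,t\ge0$, let $w:=e^{-isH}u_{t+s}$. Then
\[
w-u_t=-\frac12\int_0^se^{-irH}C^*Cu_{t+r}\,dr ,
\]
so $\|w-u_t\|\le\eta(t)/2$, by duality and \eqref{eq:en*}. Hence $\|P_w-P_{u_t}\|_1\le\eta(t)$. By \eqref{eq:dyson}, the operator $e^{-is\cL}P_{u_{t+s}}-P_w$ is positive. Its trace is $1-\|w\|^2\le\eta(t)$. Thus $\|e^{-is\cL}P_{u_{t+s}}-P_{u_t}\|_1\le2\eta(t)$. Such operators $P_u$ span a dense subspace of $\cJ$, and therefore
\begin{equation}\label{eq:cauchy}
\lim_{t\to+\infty}\ \sup_{s\ge0}\big\|(e^{-is\cL}e^{is\cL_0}-1)e^{it\cL_0}\rho\big\|_1=0,\qquad\rho\in\cJ .
\end{equation}
Applying the contraction $e^{-it\cL}$, we obtain the Cauchy criterion for $e^{-it\cL}e^{it\cL_0}\rho$. So $\Omega^+$ exists. Letting $s\to\infty$ in \eqref{eq:cauchy} and using \eqref{eq:inter}, we find $\|e^{it\cL}\Omega^+\rho-e^{it\cL_0}\rho\|_1\to0$. Since $e^{it\cL_0}$ is isometric, $\Omega^+\rho=0$ implies $\rho=0$.
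\end{proof}

\subsection{Existence of $\Omega^-(\cL_0,\cL)$}\label{sec:minus}

In the rest of Section \ref{sec:L}, Assumption \ref{K} is in force.

\begin{proof}[Proof of Theorem \ref{thm:crit}(1)]
By linearity we may suppose that $\rho$ is a density matrix. Let $\tau_t:=e^{it\cL_0}e^{-it\cL}\rho$. From \eqref{eq:dyson} and the intertwining property of $W$,
\[
W_t\tau_tW_t^*=e^{it\cL_0}\big(W(e^{-it\cL}\rho)W^*\big)
=W\rho W^*+\sum_{n\ge1}\int_{|\bt|\le t}e^{i|\bt|\cL_0}\big(WB_n^+(\bt)\rho B_n^+(\bt)^*W^*\big)d\bt .
\]
All integrands are positive. By \eqref{eq:W1}, the term of order $n\ge0$, taken at $t=\infty$, has trace $p_n^+(\rho)-p_{n+1}^+(\rho)$. Thus $p_n^+(\rho)$ decreases, and the limit
\begin{equation}\label{eq:Ow}
\Ow\rho:=\lim_{t\to+\infty}e^{it\cL_0}\big(W(e^{-it\cL}\rho)W^*\big)
\end{equation}
exists in trace norm. It satisfies
\begin{equation}\label{eq:Ow2}
\Ow\rho\ge W\rho W^*,\qquad\tr\Ow\rho=\tr\rho-p_\infty(\rho).
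\end{equation}
Since $W_t^*\to1$ strongly and $\|\tau_t\|\le1$, the difference $\tau_t-W_t\tau_tW_t^*$ tends weakly to zero. So $\tau_t\to\Ow\rho$ weakly.

If the convergence holds in trace norm, then $\tr\Ow\rho=1$, that is, $p_\infty(\rho)=0$. Conversely, suppose that $\tr\Ow\rho=1$, and let $\Pi$ be an orthogonal projection of finite rank. For any density matrix $\tau$, the Cauchy--Schwarz inequality applied to $\tau-\Pi\tau\Pi=(1-\Pi)\tau+\Pi\tau(1-\Pi)$ gives $\|\tau-\Pi\tau\Pi\|_1\le2(1-\tr\Pi\tau)^{1/2}$. As $\Pi\tau_t\Pi\to\Pi(\Ow\rho)\Pi$ in trace norm,
\[
\limsup_{t\to+\infty}\|\tau_t-\Ow\rho\|_1\le4(1-\tr\Pi\,\Ow\rho)^{1/2}.
\]
The right side can be made arbitrarily small.
\end{proof}

Formula \eqref{eq:Ow} holds for all $\rho\in\cJ$, by linearity. It shows that $\Ow$ satisfies the second relation in \eqref{eq:inter}.

\begin{lemma}\label{lm:dense}
The range of $\Ow$ is dense in $\cJ$.
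\end{lemma}

\begin{proof}
Let $\rho\ge0$. The operator $\sigma_t:=e^{it\cL_0}\Ow e^{-it\cL_0}\rho=\Ow e^{it\cL}e^{-it\cL_0}\rho$ belongs to the range. By \eqref{eq:Ow2}, $\sigma_t\ge W_t\rho W_t^*$ and $\tr\sigma_t\le\tr\rho$. By Proposition \ref{prop:W}, $W_t\rho W_t^*\to\rho$ in trace norm. Hence $\sigma_t\to\rho$ in trace norm.
\end{proof}

\subsection{Asymptotic completeness}

\begin{proposition}\label{prop:range}
If \eqref{eq:m} holds for some $m>0$, then
\[
\Ran\Omega^+=\Big\{\rho\in\cJ:\ \sup_{t\ge0}\|e^{it\cL}\rho\|_1<\infty\Big\}.
\]
\end{proposition}

\begin{proof}
The inclusion $\subset$ follows from \eqref{eq:inter}. Let $\rho$ belong to the right side. Applying \eqref{eq:L1} to $e^{iT\cL}\rho$ and letting $T\to\infty$, we see that $\int_0^\infty\|\cK e^{is\cL}\rho\|_1ds<\infty$. Therefore
\[
e^{-it\cL_1}e^{it\cL}\rho=\rho-\int_0^te^{-is\cL_1}\cK e^{is\cL}\rho\,ds
\]
converges as $t\to+\infty$. Next, $\int_0^\infty\|Ce^{isH}u\|^2ds<\infty$ for all $u$, so the argument of Proposition \ref{prop:W} shows that $e^{-itH_0}e^{itH}$ converges strongly. These operators are bounded by $m^{-1}$. Hence $e^{-it\cL_0}e^{it\cL_1}$ is uniformly bounded and converges on operators of rank one, and thus strongly on $\cJ$. It follows that $\rho^-:=\lim_{t\to+\infty}e^{-it\cL_0}e^{it\cL}\rho$ exists. Applying the contractions $e^{-it\cL}e^{it\cL_0}$, we obtain $\Omega^+\rho^-=\rho$.
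\end{proof}

To recover \eqref{eq:m} from information on $\cL$, we follow the coherence between a given vector and a vector that has already left the target.

\begin{lemma}\label{lm:coh}
If $M=\sup_{t\ge0}\|e^{it\cL}\|<\infty$, then \eqref{eq:m} holds with $m=M^{-1}$.
\end{lemma}

\begin{proof}
Let $u,v$ be unit vectors, $\rho:=|u\rangle\langle v|$ and $t\ge0$. We have $\|e^{-it\cL}\rho\|_1\ge M^{-1}$ and $e^{-it\cL}\rho=e^{-it\cL_1}\rho+\int_0^te^{-i(t-s)\cL}\cK e^{-is\cL_1}\rho\,ds$. Using \eqref{eq:W1}, we get
\[
M^{-1}\le\|e^{-itH}u\|+\int_0^t\|Ce^{-isH}u\|\,\|Ce^{-isH}v\|ds\le\|e^{-itH}u\|+(1-\|Wv\|^2)^{1/2}.
\]
Replace $v$ by $e^{-iTH_0}v$ and let $T\to+\infty$. The last term tends to zero, because $\|We^{-iTH_0}v\|=\|W_Tv\|\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}(2)]
Since $\Omega^+$ is injective, each of (a) and (b) implies (c), by \eqref{eq:inter} and the open mapping theorem. Clearly (c) implies (d).

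Suppose that (d) holds. Lemma \ref{lm:coh} gives \eqref{eq:m}, so (a) follows from Proposition \ref{prop:range}. By Lemma \ref{lm:m} and Theorem \ref{thm:crit}(1), $\Omega^-=\Ow$ exists on $\cJ$. The inequality $\|e^{-it\cL}\rho\|_1\ge M^{-1}\|\rho\|_1$ gives $\|\Omega^\pm\rho\|_1\ge M^{-1}\|\rho\|_1$. With Lemma \ref{lm:dense}, this proves (b) and $\|(\Omega^\pm)^{-1}\|\le M$. The opposite inequality follows from \eqref{eq:inter} and $\|\Omega^\pm\|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first assertion is Theorem \ref{thm:plus}. If $\rc_0<2$, then \eqref{eq:m} holds with $m=\kappa$, by Theorem \ref{thm:lower}. Moreover, $2\kappa^2>1$ if $\rc_0<\rc_*$. So (1) and (3) follow from Lemma \ref{lm:m} and Theorem \ref{thm:crit}.

To prove (2), let $\rc_0\le\rc_*$. By Theorem \ref{thm:lower}, $\|e^{isH}u\|^2<2\|u\|^2$ for $u\ne0$ and $s\ge0$. With \eqref{eq:en} and \eqref{eq:sharp}, this gives
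\begin{equation}\label{eq:strict}
\int_0^s\|\cK e^{ir\cL_1}\tau\|_1dr<\|\tau\|_1,\qquad\tau\in\cJ\setminus\{0\},\ s\ge0 .
\end{equation}
Suppose that $\Omega^-\rho=0$. Then $\rho_t:=e^{-it\cL}\rho$ tends to zero in trace norm. In the identity
\[
\rho_t=e^{i(T-t)\cL_1}\rho_T-\int_t^Te^{i(s-t)\cL_1}\cK\rho_s\,ds
\]
we may let $T\to\infty$, by \eqref{eq:b1} and the bound $\|e^{ir\cL_1}\|\le2$. Thus $\rho_t=-\int_t^\infty e^{i(s-t)\cL_1}\cK\rho_s\,ds$, and
\[
\int_0^\infty\|\cK\rho_t\|_1dt\le\int_0^\infty\int_0^s\|\cK e^{ir\cL_1}\cK\rho_s\|_1\,dr\,ds .
\]
The left side is finite, so \eqref{eq:strict} forces $\cK\rho_s=0$ for almost every $s$. The formula for $\rho_t$ at $t=0$ now gives $\rho=0$.
\end{proof}

\section{Optimality of the constants}\label{sec:sharp}

We set $\theta_+(c):=1-\kappa(c)^2$ for $0<c\le2$ and $\theta_-(c):=\kappa(c)^{-2}-1$ for $0<c<2$. Both functions are continuous and strictly increasing, and
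\[
\theta_+(2)=1,\qquad\theta_-(\rc_*)=1 .
\]
We first construct a model of rank one in which $p_1^\pm$ is close to $\theta_\pm$. We then link infinitely many such models.

\subsection{A model of rank one}

Let $E\subset\R$ be a Borel set, and let $h_0$ be multiplication by $\lambda$ on $L^2(E,d\lambda)$. For $\phi\in L^2(E)\cap L^\infty(E)$, set $h_\phi:=h_0-\frac i2P_\phi$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
\int_\R|\langle\phi,e^{-ith_0}w\rangle|^2dt=2\pi\int_E|\phi w|^2d\lambda\le2\pi\|\phi\|_\infty^2\|w\|^2 .
\end{equation}
So Section \ref{sec:H} applies to $h_\phi$, with $C=\|\phi\|^{-1}P_\phi$ and $\rc_0^2=2\pi\|\phi\|_\infty^2$.

\begin{lemma}\label{lm:one}
Fix a sign $\pm$. Let $E$ have positive measure, and let $0<c<2$, $r<\theta_\pm(c)$ and $\varepsilon>0$. Then there are $\phi,u\in L^2(E)$ and $T<\infty$ such that
\[
2\pi\|\phi\|_\infty^2\le c^2,\quad\|\phi\|\le\varepsilon,\quad\|u\|=1,\quad u\perp\phi,\quad\int_0^T|\langle\phi,e^{\mp ith_\phi}u\rangle|^2dt>r .
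\]
If $E$ is open, one can take $\phi\in C_c^\infty(E)$.
\end{lemma}

\begin{proof}
Fix $\kappa'\in(\kappa(c),1)$. In the first two steps we find $\phi$, $w$ and $t_0>0$ with
\begin{equation}\label{eq:abs}
\|e^{-it_0h_\phi}w\|<\kappa'\|w\| .
\end{equation}

\emph{Step 1: the interval $I=(-1,1)$.} Choose a real, even $\phi\in C_c^\infty(I)$ with $2\pi\|\phi\|_\infty^2=2\pi\phi(0)^2=c^2$. Then $k(t):=\langle\phi,e^{-ith_0}\phi\rangle$ is a real, even Schwartz function. Write $\hat f(\lambda):=\int_0^\infty e^{i\lambda t}f(t)dt$. The function $\hat k$ is continuous, $\operatorname{Re}\hat k=\pi\phi^2\ge0$, and $\hat k(0)=c^2/2$.

Let $v\in L^2(I)$ be a unit vector and $w:=e^{iRh_0}v$. For $t\ge0$, set $f(t):=\langle\phi,e^{-ith_0}w\rangle$ and $g(t):=\langle\phi,e^{-ith_\phi}w\rangle$. Both functions are square integrable, and \eqref{eq:volterra} gives $(1+\hat k/2)\hat g=\hat f$. As $R\to+\infty$,
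\[
e^{-i\lambda R}\hat f(\lambda)=\int_{-R}^\infty e^{i\lambda t}\langle\phi,e^{-ith_0}v\rangle dt\longrightarrow2\pi\phi(\lambda)v(\lambda)\quad\text{in }L^2(\R).
\]
Hence
\[
\int_0^\infty|g(t)|^2dt\longrightarrow\int_I\frac{2\pi\phi(\lambda)^2}{|1+\hat k(\lambda)/2|^2}\,|v(\lambda)|^2d\lambda .
\]
The weight is continuous, and its value at $\lambda=0$ is $c^2(1+c^2/4)^{-2}=1-\kappa(c)^2$. Taking $v$ supported near $0$ and then $R$ large, we get $\int_0^\infty|g|^2dt>1-\kappa'^2$. By \eqref{eq:en}, inequality \eqref{eq:abs} holds for large $t_0$.

\emph{Step 2: the set $E$.} Let $\lambda_0\in E$ be a Lebesgue density point, and $E_\delta:=\{\lambda\in I:\lambda_0+\delta\lambda\in E\}$. As $\delta\downarrow0$, the measure of $I\setminus E_\delta$ tends to zero. So $\phi_\delta:=1_{E_\delta}\phi\to\phi$ and $1_{E_\delta}w\to w$ in $L^2(I)$, and $h_{\phi_\delta}\to h_\phi$ in norm. For small $\delta$, \eqref{eq:abs} therefore holds for $\phi_\delta$ and $1_{E_\delta}w$.

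Define an isometry $U:L^2(E_\delta)\to L^2(E)$ by $(Uv)(\mu):=\delta^{-1/2}v((\mu-\lambda_0)/\delta)$, and let $\phi':=\delta^{1/2}U\phi_\delta$. Then
\[
h_{\phi'}U=U(\lambda_0+\delta h_{\phi_\delta}),\qquad\|\phi'\|_\infty\le\|\phi\|_\infty,\qquad\|\phi'\|\le\delta^{1/2}\|\phi\| .
\]
Thus \eqref{eq:abs} holds in $L^2(E)$ for $\phi'$, $U1_{E_\delta}w$ and $t_0/\delta$. For small $\delta$ we have $\|\phi'\|\le\varepsilon$, and $\phi'\in C_c^\infty(E)$ if $E$ is open. We rename these three objects $\phi$, $w$ and $t_0$.

\emph{Step 3: choice of $u$.} By Theorem \ref{thm:lower} and \eqref{eq:en}, the quadratic forms
\[
q_\pm(v):=\int_0^\infty|\langle\phi,e^{\mp ith_\phi}v\rangle|^2dt
\]
are bounded. Let $w_s:=e^{-ish_\phi}w$ for $s\in\R$. For the same reasons, $\|w_s\|$ is non-increasing and lies between two positive constants, and $s\mapsto\langle\phi,w_s\rangle$ belongs to $L^2(\R)$. By \eqref{eq:en} and \eqref{eq:abs},
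\begin{align*}
q_+(w_s)&\ge\|w_s\|^2-\|w_{t_0}\|^2\ge(1-\kappa'^2)\|w_s\|^2&&\text{for }s\le0,\\
q_-(w_s)&\ge\|w\|^2-\|w_s\|^2\ge(\kappa'^{-2}-1)\|w_s\|^2&&\text{for }s\ge t_0 .
\end{align*}
Choose $s_j\to\mp\infty$ with $\langle\phi,w_{s_j}\rangle\to0$. Let $u_j$ be the normalized projection of $w_{s_j}$ onto $\{\phi\}^\perp$. Then $u_j-w_{s_j}/\|w_{s_j}\|\to0$. If $\kappa'$ was chosen close enough to $\kappa(c)$, it follows that $q_\pm(u_j)>r$ for large $j$. We take $u=u_j$ and $T$ large.
\end{proof}

\subsection{A chain of models of rank one}

\begin{proposition}\label{prop:chain}
Let $H_0$ have a non-trivial absolutely continuous subspace. Fix a sign $\pm$ and $\rc_0\in(0,2]$, with $\rc_0<2$ if the sign is $-$. Then there are a trace-class operator $C$ satisfying \eqref{eq:Kato}, a self-adjoint unitary $\Gamma$ commuting with $H_0$, and unit vectors $\psi_j$, such that, for all $j,n\ge0$,
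\begin{equation}\label{eq:chain}
\Gamma C=-C\Gamma,\qquad\Gamma\psi_j=(-1)^j\psi_j,\qquad p_n^\pm(P_{\psi_j})\ge(1-2^{-j-1})\,\theta_\pm(\rc_0)^n .
\end{equation}
\end{proposition}

\begin{proof}
For $n\ge0$, set $r_n:=(1-2^{-n-2})\theta_\pm(\rc_0)$, and choose $c_n\in(0,\rc_0)$ with $r_n<\theta_\pm(c_n)$. Then
\begin{equation}\label{eq:prod}
r_jr_{j+1}\cdots r_{j+n-1}\ge(1-2^{-j-1})\,\theta_\pm(\rc_0)^n .
\end{equation}
By the spectral theorem, the cyclic subspace of a non-zero absolutely continuous vector can be identified with $L^2(E)$, where $E$ has positive measure and $H_0$ acts as $h_0$. Split $E$ into disjoint sets $E_0,E_1,\dots$ of positive measure. Let $\phi_n,u_n\in L^2(E_n)$ be given by Lemma \ref{lm:one}, with parameters $c_n$, $r_n$ and $\varepsilon=2^{-n}$. Define
\[
C:=\sum_{n\ge0}|u_{n+1}\rangle\langle\phi_n| .
\]
The series converges in trace norm, and $C^*C=\sum_nP_{\phi_n}$. Since the sets $E_n$ are disjoint, \eqref{eq:planch} implies \eqref{eq:Kato}.

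Let $\Gamma:=(-1)^n$ on $L^2(E_n)$ and $\Gamma:=1$ on $L^2(E)^\perp$, and let $\psi_j:=u_j$. The first two relations in \eqref{eq:chain} are clear. On $L^2(E_n)$, the operator $H$ acts as $h_{\phi_n}$, so
\[
Ce^{\mp itH}u_n=\langle\phi_n,e^{\mp ith_{\phi_n}}u_n\rangle\,u_{n+1}.
\]
Hence $p_n^\pm(P_{\psi_j})\ge r_j\cdots r_{j+n-1}$, and \eqref{eq:prod} gives the third relation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{sec:pf}

The argument uses only \eqref{eq:Kato} and \eqref{eq:chain}. The assertion on self-adjoint $C$ will therefore follow from Proposition \ref{prop:sa} below.

\begin{proof}[Proof of (1)]
Take the sign $+$ and $\rc_0=2$. Then $p_\infty(P_{\psi_0})\ge1/2$. By Theorem \ref{thm:crit}(1), the limit defining $\Omega^-P_{\psi_0}$ does not exist. By Theorem \ref{thm:main}(1), $\rc(C)=2$.

Let $\cL\rho=z\rho$ with $\rho\ne0$. By contractivity, $\operatorname{Im}z\le0$. If $z$ were real, \eqref{eq:Ow} would give $\|\Ow\rho\|_1=\|W\rho W^*\|_1$. This is not zero, since $W$ is injective by Theorem \ref{thm:lower}. By the intertwining relation, $\Ow\rho$ would be an eigenvector of $\cL_0$, which is impossible. So $\operatorname{Im}z<0$, and $e^{-it\cL}\rho\to0$. Thus $\Omega^-$ exists, and vanishes, on $\cD_{\rm pp}$. If it existed on a complement of $\cD_{\rm pp}$, it would exist on all of $\cJ$.
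\end{proof}

\begin{proof}[Proof of (2) and (3)]
Take the sign $-$. The operator $\Gamma$ commutes with $H$, so $\cS_n^-(t)P_{\psi_j}$ is supported in the eigenspace $\Gamma=(-1)^{n+j}$. Pairing \eqref{eq:dyson} with $\Gamma$ thus removes the alternating signs:
\[
\|e^{it\cL}P_{\psi_j}\|_1\ge\big|\tr\big(\Gamma e^{it\cL}P_{\psi_j}\big)\big|=\sum_{n\ge0}\tr\cS_n^-(t)P_{\psi_j}.
\]
We let $t\to\infty$ and then $j\to\infty$. By \eqref{eq:sum-} and \eqref{eq:chain},
\begin{equation}\label{eq:M}
M\ge1+2\sum_{n\ge1}\theta_-(\rc_0)^n .
\end{equation}

For $\rc_0=\rc_*$ this gives $M=\infty$. By Theorem \ref{thm:main}, $\Omega^-$ exists and is injective. It would map an eigenvector of $\cL$ to one of $\cL_0$, so $\cD_{\rm pp}=\{0\}$. By Theorem \ref{thm:crit}(2), neither wave operator is onto and $\cL$ is not similar to $\cL_0$. By Theorem \ref{thm:main}(3), $\rc(C)=\rc_*$. This proves (2).

For $\rc_0<\rc_*$, the right side of \eqref{eq:M} is $(2\kappa^2-1)^{-1}$. Since $\|(\Omega^\pm)^{-1}\|=M$, equality holds in \eqref{eq:b2}. Finally, take the sign $+$ and $\rc_0<2$. By \eqref{eq:sum+} and \eqref{eq:chain}, the left side of \eqref{eq:b1} at $\rho=P_{\psi_j}$ is at least $(1-2^{-j-1})(\kappa^{-2}-1)$. Letting $j\to\infty$ proves (3).
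\end{proof}

\begin{remark}
In the example proving (1), $H$ has no real eigenvalues, and $\|e^{-itH}u\|\to\|Wu\|>0$ for all $u\ne0$. The projection entering the modified wave operator of \cite{FFFS} is then the identity. Taking $V=0$ and $H_0$ purely absolutely continuous, we see that the condition $\rc_V<2$ in the theorem on particle capture, \cite[Theorem 1.9]{FFFS}, is optimal as well.
\end{remark}

\section{A concrete example: the free particle in $\R^3$}\label{sec:ex}

In this section $\cH=L^2(\R^3)$ and $H_0=-\Delta$. We recall the estimate \cite{Simon}
\begin{equation}\label{eq:simon}
\int_\R\big\||x|^{-1}e^{it\Delta}u\big\|^2dt\le\pi\|u\|^2 .
\end{equation}
With Theorem \ref{thm:main}, it gives the following improvement of \cite[Proposition 4.2]{FFFS}.

\begin{corollary}
If $C|x|$ is bounded, then $\Omega^+$ exists. If $\|C|x|\|<(2\sqrt2-2)\pi^{-1/2}$, then both wave operators exist and are complete.
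\end{corollary}

\subsection{Self-adjoint jump operators}

Models of decoherence usually have $C=C^*$. This restriction does not improve the constants. We add to the chain its adjoint, and make the reversed jumps negligible by means of rapidly evolving auxiliary variables.

\begin{proposition}\label{prop:sa}
For $H_0=-\Delta$, Proposition \ref{prop:chain} holds with ``bounded self-adjoint'' in place of ``trace-class''.
\end{proposition}

\begin{proof}
Let $\mathfrak k:=L^2(0,\infty)$ and $\cH_n:=\mathfrak k\otimes\mathfrak k^{\otimes n}$ for $n\ge0$. Let $H_{0,n}$ be multiplication by the sum of the $n+1$ variables. The operator $\bigoplus_nH_{0,n}$ is non-negative and purely absolutely continuous, while $-\Delta$ has Lebesgue spectrum $[0,\infty)$ of infinite multiplicity. We may therefore identify $\bigoplus_n\cH_n$ with a reducing subspace on which $-\Delta$ acts as $\bigoplus_nH_{0,n}$. On its orthogonal complement we set $C:=0$ and $\Gamma:=1$.

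Take $c_n$ and $r_n$ as in the proof of Proposition \ref{prop:chain}. Let $\phi_n,u_n\in\mathfrak k$ and $T_n$ be given by Lemma \ref{lm:one}, with $\varepsilon=1$. For $n\ge1$, let $f_n:=L_n^{-1/2}1_{(0,L_n)}$, where $L_n$ will be chosen large. Define $A_n:\cH_n\to\cH_{n+1}$ by
\[
A_n(w\otimes\xi):=\langle\phi_n,w\rangle\,u_{n+1}\otimes f_{n+1}\otimes\xi,\qquad w\in\mathfrak k,\ \xi\in\mathfrak k^{\otimes n}.
\]
Set $A:=\sum_nA_n$, $C:=A+A^*$, and $\Gamma:=(-1)^n$ on $\cH_n$. Then $\|A\|\le1$ and $\Gamma C=-C\Gamma$. Since $u_n\perp\phi_n$, we have $A^2=0$. So $C^2=A^*A+AA^*$ preserves $\cH_n$, where it equals $P_{\phi_n}\otimes1+D_n$, with $D_0=0$ and
\[
D_n=\|\phi_{n-1}\|^2P_{u_n}\otimes P_{f_n}\otimes1\le Q_n:=1\otimes P_{f_n}\otimes1,\qquad n\ge1 .
\]
Applying \eqref{eq:planch} in the first and in the second variable, we see that \eqref{eq:Kato} holds if $c_n^2+2\pi/L_n\le\rc_0^2$ for all $n\ge1$. We impose this condition.

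On $\cH_n$, the operator $H$ equals $H_n:=H_n'-\frac i2D_n$, where $H_n':=H_{0,n}-\frac i2P_{\phi_n}\otimes1$. We have $\|e^{-isH_n}\|\le e^{|s|}$. Moreover, $e^{-isH_n'}=(e^{-ish_{\phi_n}}e^{ish_0}\otimes1)e^{-isH_{0,n}}$, and the first factor commutes with $Q_n$. As $D_n=D_nQ_n$, this gives $\|D_ne^{-isH_n'}\psi\|\le e^{|s|}\|Q_ne^{-isH_{0,n}}\psi\|$. Duhamel's formula, the Cauchy--Schwarz inequality and \eqref{eq:planch} now yield, for $n\ge1$,
\[
\|e^{-itH_n}-e^{-itH_n'}\|\le\tfrac12e^{|t|}(2\pi|t|/L_n)^{1/2},\qquad t\in\R .
\]
On the other hand, $\|A_ne^{\mp itH_n'}(u_n\otimes\xi)\|=|\langle\phi_n,e^{\mp ith_{\phi_n}}u_n\rangle|\,\|\xi\|$. Since $T_n$ does not depend on $L_n$, and $H_n=H_n'$ for $n=0$, we can choose the numbers $L_n$ so large that
\begin{equation}\label{eq:step}
\int_0^{T_n}\|A_ne^{\mp itH}(u_n\otimes\xi)\|^2dt\ge r_n\|\xi\|^2,\qquad\xi\in\mathfrak k^{\otimes n},\ n\ge0 .
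\end{equation}

Let $\psi_j:=u_j\otimes\xi_j$, with any unit vector $\xi_j$. The component of $B_n^\pm(\bt)\psi_j$ in $\cH_{j+n}$ is
\[
A_{j+n-1}e^{\mp it_nH}\cdots A_je^{\mp it_1H}\psi_j .
\]
Each $A_{l-1}$ maps into $u_l\otimes\mathfrak k^{\otimes l}$, so we may apply \eqref{eq:step} in $t_n,\dots,t_1$. We obtain $p_n^\pm(P_{\psi_j})\ge r_j\cdots r_{j+n-1}$, and conclude by \eqref{eq:prod}.
\end{proof}

\subsection{Targets occupying a compact region}

Immediately above the two thresholds there are counterexamples of finite rank that are localized in space.

\begin{proposition}\label{prop:compact}
In each of the following cases there is an operator $C$ with integral kernel in $C_c^\infty(\R^3\times\R^3)$ that satisfies \eqref{eq:Kato} and has the stated properties.
\begin{enumerate}
\item For $2\sqrt2-2<\rc_0<2$: $C$ has rank two and $\cL$ has a non-real eigenvalue. Hence $\Omega^-$ is not injective and $\cL$ is not similar to $\cL_0$.
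\item For $\rc_0>2$: $C$ has rank one and $\cL$ has a pure stationary state. Hence $\Omega^-$ does not exist on all of $\cJ$.
\end{enumerate}
\end{proposition}

\begin{proof}
For a Schwartz function $\phi$, let $[\phi]$ be the norm of the map $u\mapsto\langle\phi,e^{it\Delta}u\rangle$ from $\cH$ to $L^2(\R,dt)$. This is a seminorm, and $[\phi]\le\pi^{1/2}\||x|\phi\|$ by \eqref{eq:simon}. So it is continuous on Schwartz space. For $j=0,1$, let $Y_j$ be a normalized spherical harmonic of degree $j$. For $w\in L^2(0,\infty)$, let $J_jw$ be the function with Fourier transform $(2/|\xi|)^{1/2}w(|\xi|^2)Y_j(\xi/|\xi|)$. The isometry $J_j$ intertwines $h_0$ and $-\Delta$. It maps $\phi\in C_c^\infty(0,\infty)$ to a Schwartz function of parity $(-1)^j$, and $[J_j\phi]^2\le2\pi\|\phi\|_\infty^2$.

(1) Apply Lemma \ref{lm:one} with the sign $-$, $E=(0,\infty)$, $c\in(\rc_*,\rc_0)$ and $r=1$. Approximate $J_j\phi$ in Schwartz space and $J_ju$ in $L^2$. We obtain $\phi_j,u_j\in C_c^\infty(\R^3)$ of parity $(-1)^j$ with
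\[
\|u_j\|=1,\qquad[\phi_j]<\rc_0,\qquad\int_0^T\big|\langle\phi_j,e^{it(-\Delta-iP_{\phi_j}/2)}u_j\rangle\big|^2dt>1 .
\]
Let $C:=|u_1\rangle\langle\phi_0|+|u_0\rangle\langle\phi_1|$. Then $C^*C=P_{\phi_0}+P_{\phi_1}$. The even and odd functions reduce $H_0$ and $H$, so \eqref{eq:Kato} holds. Since $\rc_0<2$, the group $e^{itH}$ is bounded. For $y>0$, set
\[
R_y:=(y-i\cL_1)^{-1}=\int_0^\infty e^{-yt}e^{it\cL_1}dt,\qquad b_j(y):=\int_0^\infty e^{-yt}|\langle\phi_j,e^{itH}u_j\rangle|^2dt .
\]
Then $\cK R_yP_{u_j}=b_j(y)P_{u_{1-j}}$. The functions $b_j$ are continuous, exceed $1$ for small $y$, and vanish at infinity. Choose $y$ with $b_0(y)b_1(y)=1$, and let $\rho:=R_y(P_{u_0}-b_0(y)P_{u_1})\ne0$. We find $\cK\rho=-(y-i\cL_1)\rho$, that is, $\cL\rho=-iy\rho$.

(2) For a normalized Schwartz function $u$ and $y>0$, set
\[
\mu:=\langle u,H_0u\rangle,\qquad\phi:=(2/y)^{1/2}(H_0-\mu+iy)u,\qquad C:=|u\rangle\langle\phi| .
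\]
Then $\langle\phi,u\rangle=-i(2y)^{1/2}$ and $Hu=(\mu-iy)u$. Therefore $\cL P_u=-2iyP_u+2iyP_u=0$. If $\Omega^-P_u$ existed, it would be an eigenvector of $\cL_0$.

It remains to find $u\in C_c^\infty(\R^3)$ and $y$ with $\rc(C)=[\phi]<\rc_0$. Let $\chi\in C_c^\infty(0,2)$ be symmetric about $1$, with $0\le\chi\le1$ and $\chi=1$ near $1$. First take $u:=N_yJ_0\big((\lambda-1+iy)^{-1}\chi\big)$, where $N_y>0$ normalizes $u$. Then $\mu=1$, and $N_y^2/y\to1/\pi$ as $y\downarrow0$. Hence $[\phi]^2\le4\pi N_y^2/y\to4$. Fix $y$ with $[\phi]<\rc_0$. This inequality persists when $u$ is approximated in Schwartz space by normalized functions in $C_c^\infty(\R^3)$, and then $\phi\in C_c^\infty(\R^3)$ as well.
\end{proof}

\end{document}
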